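# An Exact Fermion-Spin Transformation without the Projection Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fermion-spin transformation of Feng, Su and Yu writes the electron of the $t$-$J$ model as a spinless fermion times a spin. It also assigns a spin to every empty site, so it is exact only together with a projection operator. We construct a unitary transformation, for every doping and every dimension $d\ge2$, onto the full tensor product of spinless holons and spins on a fixed set of sites. There is no constraint and no spurious state, and every decoupled mean-field state is physical. An electron hop becomes a holon hop times a product of spin exchanges. The mean number of exchanges is bounded independently of the lattice size $L$, whereas squeezing along a path needs order $L^{d-1}$. The transformation is quasi-local in both directions, with tails $1/r$ for the holon hopping and $r^{-d/2}$ for the electron spin. We prove that no unitary separation which identifies holons with holes can improve either exponent.

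## I. INTRODUCTION

The $t$-$J$ model is the standard description of a doped Mott insulator [1]. Most analytic treatments begin by giving the charge and the spin of the electron their own variables. The difficulty is that a site has three states, which cannot be divided into a charge factor and a spin factor.

In one dimension the remedy is to squeeze out the holes and number the spins from left to right. This underlies the Ogata-Shiba wave function [2], and Kumar has written it as a unitary transformation [3].

For $d\ge2$ the usual schemes enlarge the Hilbert space. Slave particles require a local constraint, which the mean-field approximation (MFA) keeps only on average [1]. Feng, Su and Yu [4] avoided this constraint by setting $C_{x\uparrow}=h_x^\dagger S_x^-$ and $C_{x\downarrow}=h_x^\dagger S_x^+$. With $M$ holes their space is too large by a factor $2^M$. They corrected this with a projection operator, which they then omitted in the MFA. Related on-site mappings [5], including those that are exact for the four-state Hubbard site [6], also keep a fourth state. In the representation recently used by Syromyatnikov [7] the electron operators annihilate this state, but a product of a holon state and a spin state still has weight on it in general.

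Extra states can be avoided by squeezing along a fixed ordering of all sites. A hop then permutes every electron lying between its two ends in that ordering. The sum of these distances over the bonds equals the sum of the boundary sizes of the initial segments of the ordering. By the edge-isoperimetric inequality [8], the mean string therefore has length at least of order $L^{d-1}$, whatever the ordering.

In this paper we remove the extra states without creating long strings. The main results are the following.

1. The transformation is unitary onto a full tensor product and commutes with spin rotations. The MFA based on it obeys all sum rules and is variational.
2. A hopping term contains at most $6d^2+2d+1$ spin exchanges on average over the bonds, even if the worst hole configuration is taken for each bond.
3. Replacing a transformed operator by one of range $r$ fails with the probability shown below, uniformly in $L$. The last column holds for every exact separation. The definitions are in Secs. II A and III A.

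| Operator | Our transformation | Any exact separation |
|---|---|---|
| Holon hop, in electron variables | $\le 2/r$ | $\ge c/r$ |
| Electron spin, in the new variables | $\le Cr^{-d/2}$ | $\ge c\,r^{-d/2}$ |
| New spin, in electron variables | $\le Cr^{-d/2}$ | |
| Electron hop, in the new variables | $\le Cr^{-1}\ln^3(r+1)$ | |

We know of no earlier exact separation in $d\ge2$ with the second or third property.

Several tools come from other fields. The construction uses Batcher's merge-exchange sorting network [9]. Assignments that change little when one element changes were studied, without geometry, by Berger *et al.* [10]. Dyadic matching, and the relation between number fluctuations and the exponent $d/2$, are known from the matching of random points [11]. Our bound on the holon hopping combines the dimension counting behind the index of quantum cellular automata [12] with an average over loops, similar to the one for spanning trees of the grid [13].

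Section II constructs the transformation, and Sec. III determines its range. Section IV proves the lower bounds. The MFA is discussed in Sec. V and open questions in Sec. VI. One probability estimate is derived in the Appendix.

## II. THE EXACT FERMION-SPIN TRANSFORMATION

### A. Model and Exact Separations

Let $\Lambda$ be the periodic cubic lattice in $d\ge2$ dimensions, whose side $L\ge4$ is a power of two. It has $V=2^n$ sites, $M$ holes and $N=V-M$ electrons. Put $\delta=M/V$ and $\gamma=\delta(1-\delta)$. The Hamiltonian is

$$H=-t\sum_{\langle xy\rangle}(T_{xy}+T_{yx})+J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y,\qquad T_{xy}=\sum_\sigma\tilde C^\dagger_{x\sigma}\tilde C_{y\sigma},\tag{1}$$

where $\tilde C_{x\sigma}$ is the constrained electron operator.

Let $\mathcal K_E$ be the space of spins $1/2$ on a set of sites $E$. Let $\mathcal F_M$ be the space of $M$ spinless fermions $h_x$, with basis $|X\rangle$ labelled by the occupied set $X$. The physical space and the electron operators are

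$$\mathcal H_M=\bigoplus_{|X|=M}|X\rangle\otimes\mathcal K_{\Lambda\setminus X},\qquad \tilde C_{x\sigma}=h_x^\dagger\otimes\langle\sigma|_x .\tag{2}$$

These are the Hubbard operators $|0\rangle\langle\sigma|$, anticommuting on different sites. The space (2) is not yet a tensor product, since the positions of the spins depend on $X$.

An *exact separation* is a unitary $W:\mathcal H_M\to\mathcal F_M\otimes\mathcal K$ that maps the hole number at each site $x$ to $h_x^\dagger h_x$. Equivalently, it is a family of unitaries $W_X:\mathcal K_{\Lambda\setminus X}\to\mathcal K$. Our $W_X$ will be permutations. For a bijection $\pi$ we write $U(\pi)$ for the unitary that carries the spin at $x$ to $\pi(x)$.

### B. Sorting the Holes

A *box* of level 0 is a site. Boxes of level $l$ are formed by joining neighbouring boxes of level $l-1$ in pairs, along the axis $l$ (mod $d$). A box of level $l$ has $2^l$ sites. The boxes of level $di$ are cubes of side $2^i$, and the box of level $n$ is $\Lambda$.

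Each box has a list of its sites. If its halves have lists $u_1,\dots,u_w$ and $v_1,\dots,v_w$, where $w=2^{l-1}$, its list is $u_1,v_1,u_2,v_2,\dots$. A box is *sorted* if its holes occupy the beginning of its list.

Let $\Sigma_M$ be the set of the last $N$ sites in the list of $\Lambda$. The new spins will live on $\Sigma_M$. The omitted sites are evenly spread: each box of level $l$ contains $\lfloor\delta2^l\rfloor$ or $\lceil\delta2^l\rceil$ of them.

A *gate* $[x\to y]$ exchanges the contents of $x$ and $y$ if $x$ holds a hole and $y$ an electron. In that case we say that it *fires*. Otherwise it does nothing. A box of level $l$ with sorted halves is *merged* by $l$ layers of disjoint gates:

$$[v_i\to u_i]\quad(1\le i\le w),\qquad\text{then}\qquad[u_{i+q}\to v_i]\quad(1\le i\le w-q)\quad\text{for } q=\tfrac w2,\tfrac w4,\dots,1 .\tag{3}$$

To see that this sorts the box, let $(a,b)$ denote the state with holes at $u_1,\dots,u_a$ and $v_1,\dots,v_b$.

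- In the first layer the gates with $a<i\le b$ fire. The state becomes $(\max(a,b),\min(a,b))$, so that $0\le a-b\le w$.
- Suppose $0\le a-b\le2q$ before layer $q$. The gates with $b<i\le a-q$ fire. If $a-b\le q$ there are none. Otherwise the new state is $(b+q,a-q)$. In both cases $0\le a-b\le q$ afterwards.

At the end $a-b$ is 0 or 1, so the box is sorted.

Two further facts follow from this description. First, the intervals $(b,a]$ are nested, and every gate that fires stays within the initial interval between $a$ and $b$. If $a_B$ and $b_B$ are the hole numbers of the halves of $B$, the merge of $B$ therefore moves at most $|a_B-b_B|$ electrons. Second, after the first layer an electron moves at most once, because it can only go from a $v$ site to a $u$ site.

Starting from a hole configuration $X$, we merge all boxes of level 1, then all boxes of level 2, and so on. We call this the *run* of $X$. Let $\pi_X$ be the product of the exchanges that fire. It maps $\Lambda\setminus X$ onto $\Sigma_M$. The transformation is

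$$W\big(|X\rangle\otimes\phi\big)=|X\rangle\otimes U(\pi_X)\phi ,\qquad W:\mathcal H_M\to\mathcal F_M\otimes\mathcal K_{\Sigma_M}.\tag{4}$$

The holons stay at $X$. The run serves only to decide where each spin is stored. Since every $U(\pi_X)$ is unitary, $W$ is an exact separation. It commutes with global spin rotations because it only permutes spins.

### C. Electron Operators and Hamiltonian

Denote the new spins by $\mathbf s_z$, $z\in\Sigma_M$. For a hop with $x\in X$ and $y\notin X$, let $\tau_{xy}$ be the transposition of $x$ and $y$, and put $X'=\tau_{xy}X$. Equations (2) and (4) give, on the holon configuration $X$,

$$W\mathbf S_xW^\dagger=(1-h_x^\dagger h_x)\,\mathbf s_{\pi_X(x)},\tag{5}$$

$$WT_{xy}W^\dagger=h_xh_y^\dagger\,U(\Pi_{xy}),\qquad \Pi_{xy}=\pi_{X'}\,\tau_{xy}\,\pi_X^{-1}\big|_{\Sigma_M}.\tag{6}$$

Inserting these in (1) gives the exact Hamiltonian $\tilde H=WHW^\dagger$. Each transposition in $\Pi_{xy}$ is an exchange operator $2\mathbf s_z\cdot\mathbf s_{z'}+\frac12$.

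The gates do not depend on $M$, so we can also transform a single electron operator. Let $z_0$ be the site in $\Sigma_M\setminus\Sigma_{M+1}$. Then

$$W\tilde C_{x\sigma}W^\dagger=h_x^\dagger\,\langle\sigma|_{z_0}\,U(\Gamma_x).\tag{7}$$

The permutation $\Gamma_x$ of $\Sigma_M$ sends $\pi_X(x)$ to $z_0$, and agrees elsewhere with $\pi_{X\cup\{x\}}\pi_X^{-1}$. Equation (7) replaces the projected operators $Ph^\dagger S^\mp P^\dagger$ of Ref. [4].

### D. Length of the Strings

A gate replaces two hole numbers by their minimum and maximum. It is thus monotone and conserves the number of holes. Two runs that start with one extra hole in one of them therefore differ by exactly one hole at all times. In each layer, at most one gate fires in one run and not in the other.

Let $|\pi|$ be the least number of transpositions whose product is $\pi$. This length is subadditive and invariant under conjugation. Hence inserting or deleting one exchange anywhere in a product multiplies the result by one transposition. There are $n(n+1)/2$ layers in all, so $\Gamma_x$ moves at most $n^2+n+1$ spins.

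For a hop there is a much better bound. Let $B$ be the smallest box containing $x$ and $y$, and call its level $k$ the *level of the bond*. The runs of $X$ and $X'$ agree outside $B$ up to level $k$. After level $k$ the box $B$ is sorted and holds the same number of holes in both runs, so the runs coincide from then on. Consequently,

$$\pi_{X'}^{-1}\pi_X\ \text{ is the identity outside } B\text{, and depends only on } X\cap B.\tag{8}$$

Each of $X$ and $X'$ differs from $Y=X\cap X'$ by one hole. In each of the first $k(k+1)/2$ layers, at most two gates therefore fire in one of their runs and not in the other. Restricting a permutation to an invariant set cannot increase its length, since the length is the sum of the cycle lengths, each reduced by one. Thus, for every $X$,

$$|\Pi_{xy}|\le k^2+k+1 .\tag{9}$$

A bond has level $k>di$ only if it crosses a face of a cube of side $2^i$. This happens for a fraction at most $2^{-i}$ of the bonds. The bond averages therefore satisfy $\overline k\le2d$ and $\overline{k^2}\le6d^2$, and we obtain

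$$\overline{\max_X|\Pi_{xy}|}\ \le\ 6d^2+2d+1 \tag{10}$$

for all $L$ and all dopings.

## III. THE RANGE OF THE TRANSFORMATION

### A. Failure Rates

Let $A_r(x)$ be the set of sites within distance $r$ of $x$ in the maximum norm. We consider four families of operators:

$$W^\dagger h_xh_y^\dagger W,\qquad W\mathbf S_xW^\dagger,\qquad W^\dagger\mathbf s_xW,\qquad WT_{xy}W^\dagger .$$

On a configuration $X$, each consists of a holon hop or the identity, multiplied by a spin operator $O(X)$. The hopping operators vanish unless $x\in X$ and $y\notin X$.

A *rule of range $r$* assigns to each position, and to each pattern $X\cap A_r(x)$, an operator on the spins in $A_r(x)$. It thus defines a strictly local operator. The *failure rate* is the smallest probability, over all rules, that the rule differs from $O(X)$. For a vector operator all three components must agree.

The position is uniform over the relevant sites or directed bonds. The configuration $X$ is uniform over those with $M$ holes, which corresponds to the normalized trace on $\mathcal H_M$. Other distributions are treated in Sec. V. We call the four rates $f^h_r$, $f^S_r$, $f^s_r$ and $f^T_r$.

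From here on we assume $M,N\ge3$ and $\delta_0\le\delta\le1-\delta_0$ for some fixed $\delta_0>0$. Positive constants $c,C$ depend only on $d$ and $\delta_0$.

Given an integer $r\ge1$, let $2^i$ be the largest power of two not exceeding $r+1$, and set $j=di$. The cube of level $j$ containing $x$ lies in $A_r(x)$, and

$$2^{-j/d}\le2/r .\tag{11}$$

We may assume $j<n$, since otherwise all the rates vanish. Our rule is always to stop the run after level $j$. If the result refers to a spin that does not exist, the rule gives zero.

### B. Holon Hopping and Spin Operators

For the holon hop, $O(X)=U(\pi_{X'}^{-1}\pi_X)$. By (8) the rule is exact for every $X$ whenever the bond has level $k\le j$. Hence

$$f_r^h\le2/r .\tag{12}$$

Let $F_j$ be the set of electrons that move at some level above $j$. By Sec. II B,

$$|F_j|\le\sum_{l>j}\ \sum_{B\text{ of level }l}|a_B-b_B| .\tag{13}$$

The hole number at a site has variance $\gamma$, and two different sites have covariance $-\gamma/(V-1)$. It follows that $\langle(a_B-b_B)^2\rangle=2^l\gamma V/(V-1)$. There are $V2^{-l}$ boxes of level $l$, and $V\ge16$. The Cauchy-Schwarz inequality and a geometric sum give

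$$\langle|F_j|\rangle\le\tfrac52\sqrt\gamma\;V\,2^{-j/2}.\tag{14}$$

The rule for $\mathbf S_x$ is correct unless the electron that starts at $x$ is in $F_j$. The rule for $\mathbf s_x$ is correct unless the electron that ends at $x$ is in $F_j$. Therefore

$$f_r^S\le\tfrac52\sqrt\gamma\,(2/r)^{d/2},\qquad f_r^s\le\frac{5\sqrt\gamma}{2(1-\delta)}\,(2/r)^{d/2}.\tag{15}$$

The exchange term of $\tilde H$ is a product of two spin operators, so it has the same decay.

### C. Electron Hopping

Take a bond of level $k\le j$. Let $\Pi^{(j)}$ be the permutation of electrons obtained from (6) by stopping both runs after level $j$. The remaining exchanges form the same permutation $\rho$ in both runs, so $\Pi_{xy}=\rho\,\Pi^{(j)}\rho^{-1}$. The rule is therefore correct if no electron permuted by $\Pi^{(j)}$ lies in $F_j$.

We now identify the permuted electrons. Apart from the one that hops, an electron follows the same path in both runs until it enters a gate that fires in only one of them. Such a gate belongs to the merge of a box of level $l\le k$ containing $x$ or $y$. It must contain a site whose occupation differs between the runs.

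Within that merge, each run has at most one hole more than the run of $Y$. If $(a,b)$ is the current state in the run of $X$, the differing site is therefore one of

$$u_a,\quad u_{a+1},\quad v_b,\quad v_{b+1}.\tag{16}$$

Call an electron a *frontier electron* of a box if, during the merge of that box in the run of $X$, it enters a gate containing one of the sites (16). Let $p_l$ be the probability that a uniformly chosen box of level $l$ has a frontier electron in $F_j$. The Appendix shows that

$$p_l\le C\,(l^2\,2^{l/2}+j)\,2^{-j/2},\qquad 1\le l\le j .\tag{17}$$

The rule can fail in three ways. The bond may have level above $j$. The hopping electron may lie in $F_j$. Or one of the boxes just described may have a frontier electron in $F_j$. A box of level $l$ matters only for bonds that leave one of its halves, and there are at most $C2^{l(1-1/d)}$ of these. Hence

$$f_r^T\le2^{-j/d}+C2^{-j/2}+C\sum_{l=1}^{j}2^{-l/d}p_l .$$

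For $d\ge2$ and $l\le j$ we have $2^{-l/d}2^{(l-j)/2}\le2^{-j/d}$. Using (17) and (11), we find

$$f_r^T\le Cj^32^{-j/d}\le C\,\frac{\ln^3(r+1)}{r}.\tag{18}$$

Equations (12), (15) and (18) show that $W$, its inverse and the Hamiltonian $\tilde H$ are quasi-local, uniformly in $L$.

## IV. LOWER BOUNDS FOR ANY EXACT SEPARATION

In this section the $W_X$ are arbitrary unitaries. They need not be permutations or respect any symmetry.

### A. Holon Hopping

The spin operator that accompanies a holon hop is $\Theta(X',X)=W_{X'}^\dagger W_X$. For any three configurations,

$$\Theta(X'',X')\,\Theta(X',X)=\Theta(X'',X).\tag{19}$$

We show that this path independence excludes even approximate locality.

Let $\|O\|_2^2=2^{-N}\,\mathrm{Tr}\,O^\dagger O$. If $X$ and $X'$ agree outside a region $\Omega$, let $E_\Omega O$ be the average of $O$ over conjugation by the unitaries of the spins outside $\Omega$. The map $E_\Omega$ is the orthogonal projection onto the operators supported in $\Omega$, and it does not increase the operator norm. For $X=X'$ it satisfies $E_\Omega E_{\Omega'}=E_{\Omega\cap\Omega'}$.

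Define the *error* of a hop by

$$\epsilon=\|\Theta-E_{A_r(x)}\Theta\|_2\le1,$$

and set $\epsilon=0$ if the hop is not allowed. Let $\bar\epsilon_r$ be its mean over $X$ and over directed bonds. The error vanishes whenever a rule of range $r$ is correct, so $f_r^h\ge\bar\epsilon_r$.

Assume $4r+2\le L$, and put $\ell=2r+1$. Choose two axes $e_1,e_2$, and consider the square with corners $x$, $x+\ell e_1$, $x+\ell e_2$ and $x+\ell e_1+\ell e_2$. Suppose that $X$ has a hole at $x$ and electrons at the other three corners. The hole can be taken to the opposite corner through $x+\ell e_1$, along sides 1 and 2, or through $x+\ell e_2$, along sides 3 and 4. By (19), the operators for the four sides satisfy

$$\Theta\equiv\Theta_2\Theta_1=\Theta_4\Theta_3 .\tag{20}$$

The transposition of the two ends of a side is a product of $2\ell-1=4r+1$ nearest-neighbour transpositions along it. Each of these *steps* either leaves the hole configuration unchanged or is a hop. Let $\epsilon_m$ be the sum of the errors of the hops on side $m$, and let $\Omega_m$ be the set of sites within distance $r$ of that side.

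Replace the hops by their projections, one at a time. This gives an operator $\Theta_m^0$ supported in $\Omega_m$, with

$$\|\Theta_m^0\|\le1,\qquad\|\Theta_m-\Theta_m^0\|_2\le\epsilon_m .$$

With $A=A_r(x)$, the choice of $\ell$ ensures

$$\Omega_1\cap\Omega_3=A,\qquad \Omega_2\cap A=\Omega_4\cap A=\emptyset .$$

Suppose $A$ initially contains $\nu$ electrons. After the hole has left, it contains $\nu+1$. Let $\sigma$ be one of the $4^{\nu+1}$ Pauli strings on these final spins, and put $\beta_\sigma=\Theta^\dagger\sigma\Theta$.

Since $\sigma$ commutes with $\Theta_2^0$, we have $\|\Theta_2^\dagger\sigma\Theta_2-\sigma\|_2\le2\epsilon_2$. Hence $\beta_\sigma$ is within $2(\epsilon_1+\epsilon_2)$ of $\Theta_1^{0\dagger}\sigma\Theta_1^0$, which is supported in $\Omega_1$. The second route shows that it is also within $2(\epsilon_3+\epsilon_4)$ of an operator supported in $\Omega_3$. Therefore

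$$\|(1-E_A)\beta_\sigma\|_2\le\|(1-E_{\Omega_1})\beta_\sigma\|_2+\|(1-E_{\Omega_3})\beta_\sigma\|_2\le2\sum_m\epsilon_m .\tag{21}$$

The $4^{\nu+1}$ operators $\beta_\sigma$ are orthonormal. They act on the initial spins, where $E_A$ has rank $4^\nu$. Thus $\sum_\sigma\|E_A\beta_\sigma\|_2^2\le4^\nu$, and some $\sigma$ has $\|(1-E_A)\beta_\sigma\|_2^2\ge3/4$. Equation (21) then gives

$$\sum_m\epsilon_m\ge\sqrt3/4 .\tag{22}$$

We now average over $X$, over $x$ and over the two axes. The $4(4r+1)$ steps are defined for every $X$. The configuration at each step is the image of $X$ under a permutation fixed by the square, so it is uniformly distributed. A step can be a hop in either direction, so its mean error is $2\bar\epsilon_r$. Inequality (22) applies whenever the four corners have the assumed occupations. It follows that

$$f_r^h\ \ge\ \bar\epsilon_r\ \ge\ \frac{\sqrt3}{32(4r+1)}\cdot\frac{M\,N(N-1)(N-2)}{V(V-1)(V-2)(V-3)}\ \ge\ \frac cr .\tag{23}$$

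This matches (12). The argument needs two independent directions. On an open chain the squeezing transformation has a holon hop of range one.

### B. Spin Operators

Let $\mathcal K$ consist of $N$ spins placed on the lattice in any way, and let $r\le L/16$. Fix any rule of range $r$ for $W\mathbf S_xW^\dagger$. Call an electron *good* if the rule is correct for it, and let $n_{\rm bad}(X)$ count the others.

Divide $\Lambda$ into cubes $Q$ whose side $\ell$ is the power of two with $8r\le\ell<16r$. Let $Q^*$ and $Q^\circ$ be $Q$ with $r$ and $2r$ layers removed from each face, respectively. Call the sites outside all the $Q^*$ the *frame*. If $x\in Q^*$, then $A_r(x)\subset Q$. If $x$ is in the frame, then $A_r(x)$ meets no core $Q^\circ$.

Group the cubes in pairs $(Q,\bar Q)$. Let $X'$ be obtained from $X$ by exchanging the contents of the two cores in every pair. Then $X'$ is also uniform, and the rule gives the same operators on the frame for $X$ and $X'$. Let $n_Q$ and $n'_Q$ be the numbers of electrons in $Q^*$ in the two configurations.

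Collect the transformed spin operators of the following electrons:

- the frame electrons that are good in both $X$ and $X'$;
- for each $Q$, the good electrons in $Q^*$, taken from a configuration that attains $\max(n_Q,n_Q')$.

Each gives a spin-$1/2$ algebra on $\mathcal K$, and these algebras commute. Indeed, two that come from the same configuration commute by unitarity. The frame algebras belong to both configurations. Two that come from different cubes have disjoint supports.

A space of dimension $2^N$ carries at most $N$ commuting spin-$1/2$ algebras. Thus

$$N_{\rm frame}+\sum_Q\max(n_Q,n_Q')-n_{\rm bad}(X)-n_{\rm bad}(X')\le N .$$

Since $N_{\rm frame}+\sum_Qn_Q=N_{\rm frame}+\sum_Qn_Q'=N$, this is equivalent to

$$n_{\rm bad}(X)+n_{\rm bad}(X')\ge\tfrac12\sum_Q|n_Q-n_Q'| .\tag{24}$$

Pair each site of $Q^\circ$ with the corresponding site of $\bar Q^\circ$, and let $R$ be the number of pairs with unequal occupations. Given these pairs, $n_Q-n_Q'$ is a sum of $R$ independent signs. Its second moment is $R$ and its fourth moment is at most $3R^2$. By Hölder's inequality its mean absolute value is at least $\sqrt{R/3}$.

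Now $\sqrt R\ge R/|Q^\circ|^{1/2}$ and $\langle R\rangle\ge2\gamma|Q^\circ|$. Hence

$$\langle|n_Q-n_Q'|\rangle\ge\gamma\,|Q^\circ|^{1/2}\ge\gamma\,(\ell/2)^{d/2}.$$

There are $V/\ell^d$ cubes, so averaging (24) gives

$$f_r^S\ \ge\ \tfrac14\,\gamma\,(32r)^{-d/2}.\tag{25}$$

This matches (15). In two dimensions, (23) and (25) show that neither direction of an exact separation can decay faster than $1/r$.

## V. THE MEAN FIELD THEORY WITHIN THE EXACT TRANSFORMATION

### A. Sum Rules and Variational Principle

Let $\rho_h$ be any density matrix on $\mathcal F_M$, and let $\rho_s$ be any density matrix on $\mathcal K_{\Sigma_M}$. Then $W^\dagger(\rho_h\otimes\rho_s)W$ is a state of the $t$-$J$ model. It therefore satisfies every operator identity and inequality of the constrained electrons. In particular, it obeys the sum rules emphasized in Ref. [4],

$$\frac1V\sum_{x\sigma}\langle\tilde C_{x\sigma}^\dagger\tilde C_{x\sigma}\rangle=1-\delta,\qquad\frac1V\sum_{x\sigma}\langle\{\tilde C_{x\sigma},\tilde C_{x\sigma}^\dagger\}\rangle=1+\delta .$$

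By the Gibbs variational principle, the exact free energy at inverse temperature $\beta$ satisfies

$$F\le\mathrm{Tr}\big[(\rho_h\otimes\rho_s)\tilde H\big]-\beta^{-1}\big[S(\rho_h)+S(\rho_s)\big],\tag{26}$$

where $S$ is the von Neumann entropy. The largest decoupled entropy is the correct value $\ln\binom VM+N\ln2$. The unprojected scheme exceeds it by $M\ln2$.

### B. Range in Other Holon States

The bounds (8)-(10) and (12) hold for every distribution of holes. Suppose in addition that $\langle(a_B-b_B)^2\rangle\le\kappa|B|$ for all boxes. This is true for a holon Fermi sea with $\kappa=\delta$. To see this, let $P$ be its one-body projection and let $g=\pm1$ on the two halves of $B$ and zero elsewhere. The mean of $a_B-b_B$ vanishes, and its variance is $\mathrm{tr}\,Pg(1-P)g\le\delta|B|$.

Equation (13) then gives (14) and (15) with $\gamma$ replaced by $\kappa$. A hop of level $k\le j$ permutes only electrons that start in its own box, so the rule can fail only if that box contains an electron of $F_j$. With constants now depending on $\kappa$,

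$$f_r^T\le2^{-j/d}+C\sum_{k\le j}2^{-k/d}\min(1,2^{k-j/2})\le Cr^{-1/2}.$$

The transformation is thus quasi-local in these states as well.

## VI. SUMMARY AND DISCUSSIONS

We have shown that the projection operator can be removed from the fermion-spin transformation. The resulting transformation is unitary, its strings have bounded mean length, and it is quasi-local. The decay of the holon hopping and of the electron spin is optimal. The lower bounds also explain why the local schemes keep extra states: at a fixed doping in $d\ge2$, no exact separation has a holon hop whose range stays bounded as $L$ grows.

The transformation separates the variables but does not remove their interaction. A hole carried around a plaquette permutes three spins in any representation, and here this effect is contained in the link variables $\Pi_{xy}$. Our results therefore do not decide whether holons are the low-energy excitations in two dimensions. We have not evaluated the variational energy (26).

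Three questions remain. The boxes break translation symmetry, and it would be useful to know whether this can be avoided. We do not know whether the logarithms in (18) are necessary. Finally, the lower bounds assume that the holon density equals the hole density, and they do not cover holons displaced from the holes.

## APPENDIX: ESTIMATE FOR THE FRONTIER ELECTRONS

We prove (17). It is trivial for $l=j$, so let $l<j$. Fix a box $B$ of level $l$, and let $B^+$ be the box of level $l+1$ containing it. Put $\Delta=a_B-b_B$.

*Positions of the frontier electrons.* In layer $q$, the gates containing the sites (16) have $i\in\{a-q,\,a-q+1,\,b,\,b+1\}$, where $q=0$ denotes the first layer. Each layer thus contributes at most eight frontier electrons.

By Sec. II B, adding the same integer to $a_B$ and $b_B$ shifts all states, and all gates that fire, by that integer. After the merge, the positions of the frontier electrons in the list of $B$ therefore lie in a set $2b_B+G_0(\Delta)$, with $|G_0(\Delta)|\le8l$.

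In the merge of $B^+$, the index of an electron increases by one of the $l+1$ numbers $0,1,2,4,\dots,2^{l-1}$, and the electron ends in one of the two halves. In the sorted list of $B^+$, the frontier electrons of $B$ therefore have positions in

$$4b_B+G(\Delta),\qquad|G(\Delta)|\le16\,l(l+1)\le32\,l^2 .\tag{A1}$$

Let $Z$ be the set of positions in that list whose electrons belong to $F_j$. It depends only on the number of holes in $B^+$ and on the configuration outside $B^+$. The sum of $|Z|$ over the boxes of level $l+1$ is $|F_j|$. By (14), the mean of $|Z|$ over boxes and configurations satisfies

$$\bar Z\le C\,2^{\,l-j/2}.\tag{A2}$$

*Varying $b_B$ at fixed $\Delta$ and $Z$.* Let $\bar u_i,\bar v_i$ be the lists of the halves of $B^+\setminus B$. Divide $B^+$ into the $w=2^{l-1}$ quadruples $(u_i,v_i,\bar u_i,\bar v_i)$. Call a quadruple *free* if its holes are exactly $\{u_i,v_i\}$ or exactly $\{\bar u_i,\bar v_i\}$. Let $R$ be the number of free quadruples.

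Condition on which quadruples are free and on all other occupations. The two alternatives for each free quadruple are then independent and equally likely. They affect neither $\Delta$ nor $Z$, while $b_B$ is a constant plus a binomial variable with parameters $(R,\frac12)$. Each value of $b_B$ has probability at most $(R+1)^{-1/2}$. The conditional probability that the set (A1) meets $Z$ is therefore at most

$$32\,l^2\,|Z|\,(R+1)^{-1/2}.\tag{A3}$$

*The number of free quadruples.* Its mean is

$$\langle R\rangle=2w\,\frac{M(M-1)N(N-1)}{V(V-1)(V-2)(V-3)}\ \ge\ \tfrac12\gamma^2w .$$

Reveal the $4w$ occupations of $B^+$ one at a time. The two possible outcomes at a given site can be coupled so that the configurations differ only there and at one other site. Each revelation therefore changes the conditional mean of $R$ by at most 2. Azuma's inequality [14] states that a martingale with $m$ increments bounded by 2 falls by $\lambda$ with probability at most $e^{-\lambda^2/8m}$. Hence

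$$\mathrm{Prob}\big(R<\tfrac14\gamma^2w\big)\le e^{-\gamma^4w/512}\le e^{-c2^l}.\tag{A4}$$

Outside the event (A4) we use (A3). On that event we use only that a frontier electron in $F_j$ requires $|Z|\ge1$. This gives

$$p_l\le C\,l^2\,2^{-l/2}\,\bar Z+\min\big(e^{-c2^l},\bar Z\big).$$

If $c2^l\ge j$, the minimum is at most $2^{-j/2}$. Otherwise (A2) bounds it by $Cj2^{-j/2}$. Inserting (A2) in the first term completes the proof of (17).
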